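# Fixed points of averages of resolvents: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauschke, Wang and Wylie identified the fixed points of an average of $m$ resolvents with those of a parallel map on a product space. For $m\ge3$ and equal weights, they proved that the iterates of this map either converge weakly or tend to infinity in norm. We give a one-page proof that uses no theory of averaged operators and cites no convergence theorem. It works unchanged for arbitrary weights, and a variant proves convergence of their Gauss–Seidel iteration. This answers the three questions posed in their paper.

## 1. The theorem and previous work

Let $X$ be a real Hilbert space and let $A_1,\dots,A_m$ be maximally monotone operators on $X$, with $m\ge2$. Let $\lambda_1,\dots,\lambda_m>0$ have sum $1$, and put $\mu_i=1-\lambda_i=\sum_{j\ne i}\lambda_j$.

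By Minty's theorem [9], the resolvent $J_B=(\mathrm{Id}+B)^{-1}$ of a maximally monotone operator $B$ is single-valued, everywhere defined and nonexpansive. Give $X^m$ the norm $\|x\|^2=\sum_i\|x_i\|^2$. For $x\in X^m$ and $z\in X$, define

$$
J_A=\sum_i\lambda_iJ_{A_i},\qquad Lx=\sum_i\lambda_ix_i,\qquad Kz=(J_{A_i}z)_{i=1}^m,
$$

$$
(Ux)_i=J_{\mu_i^{-1}A_i}\Big(\sum_{j\ne i}\frac{\lambda_j}{\mu_i}x_j\Big),\qquad S=\operatorname{Fix}U .
$$

In [4] the map $U$ is written $\mathbf J\circ\mathbf R$, where $\mathbf R$ forms the inner averages and $\mathbf J$ applies the resolvents.

**Theorem 1.**

**(a)** *The map $L\colon S\to\operatorname{Fix}J_A$ is a bijection with inverse $K$. The maps $L$ and $K$ are Lipschitz with constants $1$ and $\sqrt m$, respectively.*

**(b)** *Let $m\ge3$, $x^0\in X^m$ and $x^{n+1}=Ux^n$. If $\operatorname{Fix}J_A\ne\varnothing$, then $x^n\rightharpoonup p$ for some $p\in S$, and $Lx^n\rightharpoonup Lp\in\operatorname{Fix}J_A$. If $\operatorname{Fix}J_A=\varnothing$, then $\|x^n\|\to\infty$.*

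This contains both main theorems of Bauschke, Wang and Wylie. Part (a) is [4, Theorem 2.1], whose case $m=2$ is due to Wang and Bauschke [11]. Part (b) with $\lambda_i=1/m$ is [4, Theorem 4.1].

### Known proofs

The proof of (b) in [4] has three stages:

1. Show that $\mathbf R$ is averaged, by writing it as a convex combination of the identity and an isometry.
2. Apply the theorem that compositions of averaged maps are averaged.
3. Apply results of Bruck and Reich [5] on the iterates of such maps.

The shortest alternative I know also takes equal weights. Then $\mathbf R=\mathrm{Id}-\frac m{m-1}Q$, where $Q$ projects onto the orthogonal complement of the diagonal. So $U$ is a forward–backward map, of the kind studied by Attouch, Briceño-Arias and Combettes [1]. This shortens stage 1 and delegates convergence to the forward–backward theorem [7, Corollary 6.5]. That theorem assumes a solution exists, so the divergent case still needs stages 2 and 3.

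For unequal weights and $m\geq 3$, the map $\mathbf R$ is not nonexpansive in the product norm [4, Proposition 3.4]. Cenedese, Belgioioso, Kawano, Grammatico and Cao [6] carry out the same three stages for proximal maps in finite dimensions coupled by a stochastic matrix. They weight the norm by the stationary vector of the matrix. Their theorem on the unrelaxed iteration requires a positive diagonal, whereas $\mathbf R$ has zero diagonal.

### What is new

The proof below never factors $U$. Adding the $m$ monotonicity inequalities gives one estimate, (3). Together with a three-term identity, this replaces stages 1 and 2. No adjoint, projection, cocoercivity constant or composition rule is needed, and equality of the weights plays no role.

What remains of stage 3 is a short lemma, which we prove in full. Its ideas are classical: the comparison of $r$ steps with one step goes back to [2, 5], and the cluster-point argument to Opial [10]. Our norm is weighted by a stationary vector, as in [6]. Besides Minty's theorem, which is needed to state the result, we use only elementary facts about weak convergence in Hilbert space.

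Section 3 gives consequences of the method and is not needed for Theorem 1. Theorem 1(b) answers Question Q3 of [4, Remark 4.6], and Theorem 3 answers Q1 and Q2. I know of no earlier answers to these questions.

## 2. Proof of Theorem 1

By the definition of the resolvent,

$$
y_i=(Ux)_i\iff\sum_{j\ne i}\lambda_j(x_j-y_i)\in A_iy_i. \tag{1}
$$

### Part (a)

For $y=x$, the sum in (1) equals $Lx-x_i$. Thus $x\in S$ if and only if $x_i=J_{A_i}Lx$ for all $i$. In other words,

$$
S=\operatorname{Fix}(KL),\qquad\text{while}\qquad \operatorname{Fix}J_A=\operatorname{Fix}(LK).
$$

If $x=KLx$, then $Lx=LK(Lx)$. If $z=LKz$, then $Kz=KL(Kz)$. So $L$ and $K$ are mutually inverse maps between these two sets. Finally, $L$ is linear with $\|Lx\|\le\max_i\|x_i\|\le\|x\|$, and $K$ has $m$ nonexpansive components. ∎

### Part (b)

**Step 1: the inequality.** Define an equivalent Hilbert norm on $X^m$ by

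$$
|x|^2=\sum_i\lambda_i\mu_i\|x_i\|^2=\sum_{(i,j):\,i\ne j}\lambda_i\lambda_j\|x_i\|^2 .
$$

For $x,x'\in X^m$, put $d=x-x'$ and $e=Ux-Ux'$. By (1) and the monotonicity of $A_i$,

$$
0\le2\sum_{j\ne i}\lambda_j\langle e_i,d_j-e_i\rangle
=\sum_{j\ne i}\lambda_j\big(\|d_j\|^2-\|e_i\|^2-\|e_i-d_j\|^2\big). \tag{2}
$$

Multiply by $\lambda_i$ and sum over $i$:

$$
|e|^2+\sum_{(i,j):\,i\ne j}\lambda_i\lambda_j\|e_i-d_j\|^2\le|d|^2. \tag{3}
$$

In particular, $U$ is nonexpansive for $|\cdot|$.

**Step 2: three indices.** Put $v^n=x^{n+1}-x^n$. Inequality (3) holds with $d=v^n$ and $e=v^{n+1}$. So $|v^n|^2$ is nonincreasing and converges, and (3) then forces

$$
v_i^{n+1}-v_j^n\to0\qquad(i\ne j).
$$

Given $i$, choose $j,k$ so that $i,j,k$ are distinct. This is the only use of $m\ge3$. Then

$$
v_i^{n+2}-v_i^{n+1}=(v_i^{n+2}-v_j^{n+1})+(v_j^{n+1}-v_k^n)-(v_i^{n+1}-v_k^n)\to0 .
$$

Hence $v^{n+1}-v^n\to0$.

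**Step 3: conclusion.** By (a), $U$ has a fixed point exactly when $J_A$ has one. The map $L$ is bounded and linear, so it preserves weak convergence. The norms $|\cdot|$ and $\|\cdot\|$ are equivalent. Part (b) therefore follows from the next lemma with $N=U$.

**Lemma 2.** *Let $N$ be a nonexpansive self-map of a real Hilbert space with norm $|\cdot|$. Let $x^{n+1}=Nx^n$ and $v^n=x^{n+1}-x^n$, and suppose that $v^{n+1}-v^n\to0$. If $N$ has a fixed point, then $(x^n)$ converges weakly to a fixed point. Otherwise $|x^n|\to\infty$.*

*Proof.* If $p$ is a fixed point, then $|x^n-p|$ is nonincreasing and the orbit is bounded. So it suffices to show that an orbit with a bounded subsequence converges weakly to a fixed point.

Fix $r\ge1$. As $n\to\infty$,

$$
x^{n+r}-x^n-rv^n=\sum_{s=0}^{r-1}(v^{n+s}-v^n)\to0 .
$$

Also $|x^{n+r}-x^n|\le|x^r-x^0|$, by nonexpansiveness. Hence $\limsup_n|v^n|\le|x^r-x^0|/r$. Letting $r\to\infty$ along the bounded subsequence gives $v^n\to0$.

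The bounded subsequence has a weakly convergent subsequence. Let $p$ be the weak limit of any subsequence of the orbit. That subsequence is bounded, and along it, for every $q$,

$$
|x^n-q|^2-|x^n-p|^2=|p-q|^2+2\langle x^n-p,p-q\rangle\to|p-q|^2. \tag{4}
$$

Take $q=Np$. Since $|x^n-Np|\le|v^n|+|x^n-p|$, the limit in (4) is at most $0$. So $Np=p$, and in particular the whole orbit is bounded.

Now let $q$ be a second weak subsequential limit. Both $p$ and $q$ are fixed points, so the left side of (4) converges along the whole sequence. Its limit is $|p-q|^2$. Exchanging $p$ and $q$ shows that it is also $-|p-q|^2$. Thus $p=q$. A bounded sequence with only one weak subsequential limit converges weakly, so $x^n\rightharpoonup p$. ∎

This completes the proof of Theorem 1.

## 3. Further consequences of the method

### 3.1 The Gauss–Seidel iteration

Define $y=Gx$ successively, for $i=1,\dots,m$, by

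$$
y_i=J_{\mu_i^{-1}A_i}\Big(\sum_{j<i}\frac{\lambda_j}{\mu_i}y_j+\sum_{j>i}\frac{\lambda_j}{\mu_i}x_j\Big). \tag{5}
$$

This is the map called $\mathbf T$ in [4], where its iteration is proposed as a heuristic. For $m=2$ it is the alternating resolvent method, whose convergence is known [3, 11].

**Theorem 3.** *For all $m\ge2$ and all weights, $\operatorname{Fix}G=S$, and the conclusions of Theorem 1(b) hold for the iteration $x^{n+1}=Gx^n$.*

*Proof.* If $Gx=x$, then (5) says that $Ux=x$. If $Ux=x$, then induction on $i$ in (5) gives $y_i=x_i$. So $\operatorname{Fix}G=S$.

Put $d=x-x'$ and $e=Gx-Gx'$. Monotonicity of $A_i$ gives

$$
0\le\sum_{j<i}\lambda_j\langle e_i,e_j-e_i\rangle+\sum_{j>i}\lambda_j\langle e_i,d_j-e_i\rangle .
$$

Multiply by $2\lambda_i$ and sum over $i$. Each pair $i<j$ contributes $\lambda_i\lambda_j$ times

$$
2\langle e_i,d_j-e_i\rangle+2\langle e_j,e_i-e_j\rangle
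=\|d_j\|^2-\|e_j\|^2-\|e_i-d_j\|^2-\|e_j-e_i\|^2 .
$$

Writing $[x]^2=\sum_{i<j}\lambda_i\lambda_j\|x_j\|^2$, we obtain

$$
[e]^2+\sum_{i<j}\lambda_i\lambda_j\big(\|e_i-d_j\|^2+\|e_j-e_i\|^2\big)\le[d]^2. \tag{6}
$$

Both $Gx$ and $[x]$ depend only on $\hat x=(x_2,\dots,x_m)$. Thus $G$ induces a self-map $\hat G$ of $X^{m-1}$, and $[\cdot]$ is an equivalent Hilbert norm on that space. By (6), $\hat G$ is nonexpansive for this norm. Its fixed points are exactly the $\hat p$ with $p\in S$, since a fixed point $z$ of $\hat G$ lifts to the fixed point $G(0,z)$ of $G$.

Put $v^n=x^{n+1}-x^n$ and apply (6) with $d=v^n$ and $e=v^{n+1}$. The sequence $[v^n]^2$ converges, so for $j\ge2$,

$$
v_j^{n+1}-v_j^n=(v_j^{n+1}-v_1^{n+1})+(v_1^{n+1}-v_j^n)\to0 .
$$

Lemma 2 therefore applies to $\hat G$. If $S=\varnothing$, it gives $[x^n]\to\infty$, and hence $\|x^n\|\to\infty$.

Otherwise it gives $p\in S$ with $x_j^n\rightharpoonup p_j$ for all $j\ge2$. Apply (6) with $d=x^n-p$ and $e=x^{n+1}-p$. The sequence $[x^n-p]^2$ converges, so

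$$
(x_2^{n+1}-p_2)-(x_1^{n+1}-p_1)\to0 .
$$

Hence $x_1^n\rightharpoonup p_1$ as well. Theorem 1(a) and the weak continuity of $L$ finish the proof. ∎

### 3.2 The argument does not depend on averagedness

Recall that $N$ is *$\alpha$-averaged*, for $0<\alpha<1$, if $N=(1-\alpha)\mathrm{Id}+\alpha N'$ with $N'$ nonexpansive. Equivalently,

$$
\|e\|^2+\tfrac{1-\alpha}{\alpha}\|e-d\|^2\le\|d\|^2\qquad\text{whenever } d=x-x',\ e=Nx-Nx'. \tag{7}
$$

The proof in Section 2 also covers maps that fail (7) in the norm used. In particular, it replaces the positive-diagonal hypothesis of [6, Theorem 1] by aperiodicity.

**Proposition 4.** *Let $P=(p_{ij})$ be an irreducible, aperiodic, row-stochastic $m\times m$ matrix, and let $(Nx)_i=J_{A_i}\big(\sum_jp_{ij}x_j\big)$. If $N$ has a fixed point, every orbit converges weakly to a fixed point. Otherwise every orbit tends to infinity in norm.*

*Proof.* By Perron–Frobenius theory, $\pi P=\pi$ for some positive vector $\pi$, and $P^r$ has positive entries for all large $r$. Put $|x|^2=\sum_i\pi_i\|x_i\|^2$. Inequality (2) holds with coefficients $p_{ij}$ and the sum taken over all $j$. Multiplying it by $\pi_i$ and summing gives

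$$
|e|^2+\sum_{i,j}\pi_ip_{ij}\|e_i-d_j\|^2\le|d|^2 .
$$

As in Step 2, $v_i^{n+1}-v_j^n\to0$ whenever $p_{ij}>0$. For a fixed large $r$, there are closed walks at $i$ of lengths $r$ and $r+1$ in the directed graph of $P$. Following them gives $v_i^{n+r}-v_i^n\to0$ and $v_i^{n+r+1}-v_i^n\to0$. Subtract, and apply Lemma 2. ∎

For example, let all $A_i=0$ and let $P$ have rows $(0,1,0)$, $(0,0,1)$ and $(\frac12,\frac12,0)$. The proposition applies, with $\pi=(1,2,2)$. For $u\ne0$, the linear map $N$ sends $(0,0,u)$ to the different vector $(0,u,0)$ of the same norm. So $N$ is not averaged for $|\cdot|$.

### 3.3 Recovering the averagedness constant

We did not need [4, Corollary 3.8], which says that $U$ is $\frac{2m}{3m-2}$-averaged for $m\ge3$ and equal weights. It too follows from (3).

Put $u=e-d$. Since $(e_i-d_j)+(e_j-d_i)=u_i+u_j$,

$$
\sum_{(i,j):\,i\ne j}\|e_i-d_j\|^2\ge\frac12\sum_{i<j}\|u_i+u_j\|^2
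=\frac{m-2}2\|u\|^2+\frac12\Big\|\sum_iu_i\Big\|^2 .
$$

For equal weights, (3) therefore gives

$$
\|e\|^2+\frac{m-2}{2m-2}\|e-d\|^2\le\|d\|^2 .
$$

This is (7) with $\alpha=\frac{2m-2}{3m-4}<\frac{2m}{3m-2}$. The smaller constant also follows from [4, Theorem 3.7] and the Ogura–Yamada composition rule; see [8].
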